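\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\tr}{tr}
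\newcommand{\Qbar}{\overline{\Q}_p}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[A short proof of modularity in the non-split mixed case]{A short proof of modularity for residually reducible representations in the non-split mixed case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fontaine--Mazur conjecture, completed cohomology}
\subjclass[2010]{11F80, 11F33}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime, totally split in an abelian totally real field $F$. Dieulefait has proved the Fontaine--Mazur conjecture for regular, odd, two-dimensional representations of $G_F$ which satisfy the residual reducibility condition of Pan and Zhang and are indecomposable at every place above $p$. We give a shorter proof. We start from the same results of Pan and Zhang, but we use neither Emerton's functor of ordinary parts nor a Hida family. They are replaced by one trace identity for forms of weight $2$, applied modulo $p^n$ to a single explicit vector.
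\end{abstract}

\maketitle
\tableofcontents

%======================================================================
\section{Introduction}

\subsection{The mixed case}
According to the conjecture of Fontaine and Mazur, a two-dimensional $p$-adic Galois representation $\rho$ of a totally real field should come from a Hilbert modular form as soon as it is irreducible, odd, finitely ramified and regular de Rham. For residually reducible $\rho$, Skinner--Wiles \cite{SW99} studied the case in which all the local representations above $p$ are reducible. Pan \cite{Pan22} and Zhang \cite{Zha25} studied the case in which all of them are irreducible. In the \emph{mixed} case both kinds of places are present. Dieulefait \cite{Die26} recently proved modularity in that case when the reducible local representations are non-split. The purpose of this note is to simplify his proof.

\subsection{Setting}
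Fix an odd prime $p$ and a totally real abelian extension $F/\Q$ in which $p$ is totally split. The coefficient field $E$ is a finite extension of $\Q_p$, with integers $\cO$ and residue field $\F$; it will be enlarged without comment. Let
\[
\rho:G_F\longrightarrow\GL_2(E)
\]
be continuous, absolutely irreducible, totally odd and finitely ramified, and let $\rho_v$ be its restriction to a decomposition group $G_v$. The hypotheses are as follows.
\begin{itemize}
\item[(H)] For each $v\mid p$, $\rho_v$ is de Rham and its two Hodge--Tate numbers are different.
\item[(R)] We have $\bar\rho^{ss}=\bar\chi_1\oplus\bar\chi_2$, where the ratio $\bar\chi=\bar\chi_1/\bar\chi_2$ is the restriction of a character of $G_\Q$ and is non-trivial on $G_v$ for each $v\mid p$.
\end{itemize}

\subsection{The non-split case}
The result to be proved is \cite[Theorem~A]{Die26}.

\begin{maintheorem}[Dieulefait]\label{thm:A}
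Suppose that \textup{(H)} and \textup{(R)} hold, and that for each $v\mid p$ the representation $\rho_v$ is either absolutely irreducible or a non-split extension of two characters. Then $\rho$ is modular.
\end{maintheorem}

The theorem contains the case treated by Pan and Zhang. Like \cite{Die26}, we rely on the two main inputs to that case: Zhang's pro-modularity theorem (Theorem~\ref{thm:zhang}), and local--global compatibility for Pa\v{s}k\=unas blocks together with the $p$-adic local Langlands correspondence (Theorem~\ref{thm:blocks}). Neither input sees the extension class of $\rho_v$. At a reducible place they leave a choice between two principal series, only one of which has locally algebraic vectors. Excluding the other one is the problem specific to the mixed case, and this is the step that we simplify.

In \cite{Die26} this step uses Emerton's functor of ordinary parts \cite{Eme10} for a parabolic subgroup of $\prod_{v\mid p}\GL_2(\Q_p)$, with its admissibility and adjunction theorems. The functor is compared with Hida theory after a twist of the central character. One then constructs a partially ordinary Hecke algebra with an ordinary pseudo-representation, checks that the functor is compatible with the centres of the remaining blocks, and concludes with density theorems for locally algebraic vectors. None of this appears below. We work at one place at a time, with one vector and the ordinary projector at finite level (Proposition~\ref{prop:LG}). No result of \cite{Die26} is used.

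Several ideas come from earlier work. The division into pro-modularity and classicality is Emerton's \cite{Eme11}, and the outline of the argument for Theorem~\ref{thm:A} is Dieulefait's. For modular curves, the link between the second principal series and the splitting of the local Galois representation is due to Breuil and Emerton \cite{BE10}. Approximation by forms of weight $2$ goes back to Hida \cite{Hid89}, and identity \eqref{eq:idea} below is Pan's ordinarity relation \cite[Definition~5.3.2]{Pan22} evaluated on an element of inertia and a commutator. A polynomial orbit argument like that of Lemma~\ref{lem:vector}(2) is also used in \cite{OAI26}, for $F=\Q$ and $p=2$; there the two characters are ordered by means of an ordinary family. Finally, Jiang \cite{Jia26} has a classicality theorem for Hilbert modular varieties with no splitting hypothesis. It is proved by geometric methods and requires parallel weights, so it does not give Theorem~\ref{thm:A}.

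\subsection{Strategy}
Let $\sigma$ be an element of inertia at $v$, corresponding to $u\in\Z_p^\times$, and let $\tau$ be a commutator in $G_v$. On forms of weight $2$ which are ordinary at $v$, the traces $t(g)$ of the Galois representations are related to the diamond operator $\langle u\rangle$ by
\begin{equation}\label{eq:idea}
t(\sigma\tau g)-t(\sigma g)=\langle u\rangle\bigl(t(\tau g)-t(g)\bigr).
\end{equation}
Thus $\langle u\rangle$ is a ratio of two elements of the Hecke algebra away from $p$. If $\rho_v$ is non-split, $\tau$ and $g$ can be chosen so that the denominator does not vanish at $\rho$. Any ordinary eigenvector in completed cohomology is congruent modulo $p^n$ to an ordinary form of weight $2$, so its weight can be read off from $\rho$. The unwanted principal series contains an explicit ordinary vector of the wrong weight, and therefore cannot occur.

\subsection{Organisation}
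The local lemmas are in Section~\ref{sec:local}, and the results we quote on automorphic forms are in Section~\ref{sec:aut}. In Section~\ref{sec:class} we establish \eqref{eq:idea}, deduce classicality and prove Theorem~\ref{thm:A}.

\subsection*{Notation}
Our normalizations are those of \cite{Pan22}. Frobenius elements are geometric and correspond to uniformizers under class field theory. In this way unitary characters of $\Q_p^\times$ are viewed as characters of $G_{\Q_p}$. The cyclotomic character is $\varepsilon(x)=x|x|$, and $\HT(\varepsilon)=-1$. A de Rham character with Hodge--Tate number $h$ is thus given by $u\mapsto u^{-h}$ near $1$. We fix $\Qbar\simeq\mathbb C$. If $\pi$ is a regular algebraic cuspidal representation of $\GL_2$ over a totally real field, $r_\pi$ is the Galois representation for which $\tr r_\pi(\Frob_w)$ is the eigenvalue of $T_w$ on $\pi$, for almost all $w$. \emph{Modular} means isomorphic over $\Qbar$ to some $r_\pi$.

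%======================================================================
\section{Local preliminaries}\label{sec:local}

\subsection{Stable lines}
Let $r:G_{\Q_p}\to\GL_2(E)$ be de Rham with Hodge--Tate numbers $h<h'$, and let $\WD(r)$ be its Weil--Deligne representation. The next lemma is standard.

\begin{lemma}\label{lem:slope}
Suppose that $\WD(r)$ has a one-dimensional constituent $\alpha$ with $v_p(\alpha(p))=h$. Then $r$ has a subcharacter with Hodge--Tate number $h$ and Weil--Deligne representation $\alpha$.
\end{lemma}

\begin{proof}
The two slopes of $D_{\mathrm{pst}}(r)$ add up to $h+h'$, so they are $h$ and $h'$. The part $D'$ of slope $h$ has rank one and is stable under Frobenius and the Galois action. It is killed by the monodromy operator, which lowers slopes. Weak admissibility gives $h\le t_H(D')\le t_N(D')=h$. So $D'$ is weakly admissible, and comes from a subrepresentation of $r$ \cite{CF00}.
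\end{proof}

\begin{lemma}\label{lem:nonsplit}
Suppose that $r$ is a non-split extension with subcharacter $\psi_1$ and quotient $\psi_2$.
\begin{enumerate}
\item We have $\HT(\psi_1)<\HT(\psi_2)$.
\item There are an element $\sigma$ of inertia and a commutator $\tau\in G_{\Q_p}$ such that
\[
(r(\sigma)-\psi_2(\sigma))(r(\tau)-1)\neq0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The representation $r$ has exactly one stable line $\ell$. The constituent of $r$ with Hodge--Tate number $h$ has slope $h$, so Lemma~\ref{lem:slope} applies and gives (1).

For (2), choose $\sigma$ in inertia with $\psi_1(\sigma)\ne\psi_2(\sigma)$. The $\psi_2(\sigma)$-eigenline of $r(\sigma)$ is not stable, so $r(\sigma)$ is not central in the image of $r$. Hence $r(\tau)\neq1$ for some commutator $\tau$. As $\psi_2(\tau)=1$, the image of $r(\tau)-1$ is $\ell$, and $r(\sigma)-\psi_2(\sigma)$ acts on $\ell$ by a nonzero scalar.
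\end{proof}

\subsection{Ordinary vectors}
Put $N_0=\mat1{\Z_p}01$. On the $N_0$-invariants of any representation of $\GL_2(\Q_p)$ we have the commuting operators
\[
U=\sum_{i=0}^{p-1}\mat pi01,\qquad \langle u\rangle=\mat u001\quad(u\in\Z_p^\times).
\]
Let $\mu$ be a unitary character of $\Q_p^\times$. A nonzero $N_0$-invariant vector $f$ is \emph{ordinary with character $\mu$} if $Uf=\mu(p)f$ and $\langle u\rangle f=\mu(u)f$ for all $u$.

For unitary characters $\mu_1,\mu_2$, let $I(\mu_1,\mu_2)$ be the space of continuous functions $\phi:\GL_2(\Q_p)\to E$ with $\phi\bigl(\mat x0*y g\bigr)=\mu_1(x)\mu_2(y)\phi(g)$, under right translation. It is topologically irreducible if $\mu_1\ne\mu_2$. If $\mu_1=\mu_2$, its constituents are the line spanned by $\mu_1\circ\det$ and the quotient by this line \cite[Proposition~5.3.4]{Eme06b}.

\begin{lemma}\label{lem:vector}
\begin{enumerate}
\item $I(\mu_1,\mu_2)$ contains an ordinary vector with character $\mu_1$.
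\item If $\mu_i(u)=u^{k_i}$ near $1$, for integers $k_1\ge k_2$, then each irreducible subquotient of $I(\mu_1,\mu_2)$ contains a nonzero locally algebraic vector.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g=\mat ab**$ put
\[
\phi(g)=\begin{cases}\mu_1(a)\,\mu_2(\det g/a)&\text{if }b\in a\Z_p,\\ 0&\text{otherwise.}\end{cases}
\]
The support is open and closed, and $\phi$ lies in $I(\mu_1,\mu_2)$. Clearly $\phi$ is fixed by $N_0$ and $\langle u\rangle\phi=\mu_1(u)\phi$. The top row of $g\mat pi01$ is $(ap,ai+b)$. Hence $\mat pi01\phi$ is $\mu_1(p)\phi$ times the characteristic function of the set $b/a\in-i+p\Z_p$. Summing over $i$ proves (1).

For (2), let $\gamma=\mat x*z*$ lie in a sufficiently deep principal congruence subgroup. Then $\gamma$ preserves the support of $\phi$, and on this support
\[
\phi(g\gamma)=(x+zb/a)^{k_1-k_2}(\det\gamma)^{k_2}\,\phi(g).
\]
Since $k_1\geq k_2$, this shows that $\phi$ is locally algebraic. If $\mu_1=\mu_2$, then $\mu_1\circ\det$ is locally algebraic too, and $\phi$ is not a multiple of it.
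\end{proof}

%======================================================================
\section{Completed cohomology and forms of weight $2$}\label{sec:aut}

Throughout this section, $F_1$ is an abelian totally real field of even degree in which $p$ is totally split, and $r:G_{F_1}\to\GL_2(E)$ is continuous, absolutely irreducible, totally odd and finitely ramified. We write $r_v=r|_{G_v}$.

\subsection{Completed cohomology}
Let $D/F_1$ be the totally definite quaternion algebra which is split at all finite places. Put
\[
X=D^\times\backslash\GL_2(\A_{F_1}^\infty)/K^p,
\]
where $K^p$ is a tame level. Let $\Sigma$ be a finite set of places, containing those above $p$, outside which $r$ is unramified and $K^p$ is maximal. We write $\cC$ for the Banach space of \emph{all} continuous functions $X\to E$, with no condition on the centre. It carries commuting actions of $\prod_{v\mid p}\GL_2(\Q_p)$ and of the operators $T_w$ for $w\notin\Sigma$. Put
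\[
\cC[r]=\{f\in\cC:\ T_wf=\tr r(\Frob_w)f\text{ for all }w\notin\Sigma\}.
\]
The locally algebraic vectors of $\cC$ are classical automorphic forms on $D^\times$ \cite[Proposition~3.2.4]{Eme06a}, \cite[3.2.10]{Pan22}. One-dimensional automorphic representations give reducible Galois representations, so the Jacquet--Langlands correspondence shows:
\begin{equation}\label{eq:classical}
\text{if $\cC[r]$ contains a nonzero locally algebraic vector, then $r$ is modular.}
\end{equation}

Let $S\subset\cC$ be the module of $\cO$-valued functions with central character $\varepsilon\det r$. The big Hecke algebra $\T$ is the inverse limit of the $\cO$-algebras generated by the $T_w$ on the finite-level pieces of the modules $S/p^n$. We call $r$ \emph{pro-modular} if, for some $K^p$ and $\Sigma$, there is a continuous $\cO$-algebra map $\T\to\cO$ sending $T_w$ to $\tr r(\Frob_w)$. This property persists when $K^p$ is shrunk, so we take $K^p$ sufficiently small.

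\subsection{Pa\v{s}k\=unas blocks}
We use the $p$-adic Langlands correspondence only through the following statement.

\begin{theorem}[Pan, Zhang, Pa\v{s}k\=unas, Pa\v{s}k\=unas--Tung, Colmez]\label{thm:blocks}
Suppose that $r$ is pro-modular, and that $\bar r^{ss}=1\oplus\bar\chi$ with $\bar\chi|_{G_v}\ne1$ for all $v\mid p$. After enlarging $E$, there are absolutely irreducible admissible unitary Banach representations $\Pi_v$ of $\GL_2(\Q_p)$ and an equivariant injection $\bigotimes_{v\mid p}\Pi_v\hookrightarrow\cC[r]$, with the following properties.
\begin{enumerate}
\item If $r_v$ is absolutely irreducible and de Rham with distinct Hodge--Tate numbers, then $\Pi_v$ contains a nonzero locally algebraic vector.
\item If $r_v^{ss}=\psi_1\oplus\psi_2$, then $\Pi_v$ is a subquotient of $I(\psi_1,\psi_2\varepsilon)$ or of $I(\psi_2,\psi_1\varepsilon)$.
\end{enumerate}
\end{theorem}

\begin{proof}
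We explain how to read this off from the references. Let $\mathfrak m\subset\T$ be the maximal ideal defined by $\bar r$, and put $M=\Hom_\cO(S_{\mathfrak m},\cO)$. Let $P_v$ be a projective generator of the block attached to $\bar r_v^{ss}$. Its endomorphism ring $\cE_v$ is a finite algebra over the local pseudo-deformation ring $R_v$ \cite{Pas13,PT21}. Write $P=\widehat\bigotimes P_v$, $\cE=\widehat\bigotimes\cE_v$ and $\mathbf m=\Hom(P,M)$. Local--global compatibility \cite[Theorem~3.5.5]{Pan22}, \cite[Theorem~3.3.3 and Corollary~3.3.7]{Zha25} says that
\begin{itemize}
\item $M$ lies in the product of these blocks, so that $M\simeq\mathbf m\,\widehat\otimes_\cE P$;
\item the actions of $R_v$ on $\mathbf m$ through $\cE_v$ and through $\T_{\mathfrak m}$ agree;
\item $\mathbf m$ is finitely generated and faithful over $\T_{\mathfrak m}$.
\end{itemize}
By Nakayama's lemma, the fibre $\mathbf m\otimes_\T E$ at the point $r$ is nonzero and finite-dimensional. After enlarging $E$, it has a quotient $\bigotimes N_v$ in which $N_v$ is an absolutely simple $\cE_v[1/p]$-module. The ring $R_v$ acts on $N_v$ through the point $\tr r_v$. Choose a stable lattice $N_v^0\subset N_v$, and let $\Pi_v$ be the Banach dual of $N_v^0\widehat\otimes_{\cE_v}P_v$. This is the absolutely irreducible representation corresponding to $N_v$ \cite[\S4]{Pas13}. Applying $\widehat\otimes_\cE P$ to the quotient map and dualizing gives the injection.

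The irreducible representations over a given point of $R_v[1/p]$ are listed in \cite[\S6]{PT21}; see also \cite[Propositions~A.2.4 and~A.2.5]{Zha25}. Over a reducible point the list is the one in (2). Over an irreducible point it consists of the representation attached to $r_v\otimes\varepsilon$ by the $p$-adic local Langlands correspondence, and (1) is then \cite[Theorem~0.20]{Col10}, \cite[Theorem~1.3]{CDP14}.
\end{proof}

\subsection{Ordinary forms of weight $2$}
We need Wiles' theorem on ordinary forms \cite{Wil88} at a single place, so we recall its proof.

\begin{lemma}\label{lem:wiles}
Let $\pi$ be a cuspidal representation of $\GL_2(\A_{F_1})$ of parallel weight $2$, with central character of finite order, and let $v\mid p$. If $\pi_v$ contains an ordinary vector with character $\alpha$, then $\alpha$ is a subcharacter of $r_\pi|_{G_v}$.
\end{lemma}

\begin{proof}
By \cite[Theorem~1]{Ski09}, $r_\pi|_{G_v}$ is de Rham with Hodge--Tate numbers $0,1$, and its Frobenius-semisimple Weil--Deligne representation is the Langlands parameter of $\pi_v\otimes|\det|^{-1/2}$. An $N_0$-invariant vector which vanishes in the Jacquet module is killed by a power of $U$, so the ordinary vector has nonzero image there. On the Jacquet module $U$ acts as $p\mat p001$. Hence $\mat x001$ acts on this image by $\alpha(x)|x|$, and $\alpha$ is a constituent of the above parameter. As $\alpha(p)$ is a unit, Lemma~\ref{lem:slope} applies with $h=0$.
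\end{proof}

%======================================================================
\section{Classicality and the proof of Theorem~\ref{thm:A}}\label{sec:class}

In the first two subsections, $F_1$ and $r$ are as in Section~\ref{sec:aut}.

\subsection{Local--global compatibility for an ordinary vector}

\begin{proposition}\label{prop:LG}
Let $v\mid p$, and suppose that $f\in\cC[r]$ is ordinary with character $\mu$ for the action of $\GL_2(\Q_p)$ at $v$. Then
\[
(r(\sigma)-\mu(\sigma))(r(\tau)-1)=0
\]
for every $\sigma$ in the inertia group at $v$ and every commutator $\tau\in G_v$.
\end{proposition}

\begin{proof}
Let $u\in\Z_p^\times$ correspond to $\sigma$, and scale $f$ to have norm $1$. Fix $n\ge1$. For functions $X\to\Qbar$, write $f_1\equiv f_2$ if $|f_1-f_2|\le|p^n|$ everywhere. The operators $T_w$, $U$ and $\langle u\rangle$ are sums of translations, so they respect this relation.

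\medskip\noindent\textbf{Approximation.} The space $X$ is a finite union of orbits of the compact group $\prod_{v'\mid p}\GL_2(\Z_p)$. So $f\bmod p^n$ is fixed by a principal congruence subgroup of some level $p^c$, with $c\geq1$. It is also fixed by $N_0$ at $v$. Let $K_p$ be the group generated by these two, and let $L$ be the module of $\cO$-valued functions on the finite set $X/K_p$. Lifting the values of $f\bmod p^n$ arbitrarily, we find $f'\in L$ with $f'\equiv f$.

The operators $T_w$, $U$ and $\langle u\rangle$ preserve $L$ and commute on it. Let $e=\lim U^{m!}$ be the ordinary projector on $L$. We have $U^{m!}f'\equiv\mu(p)^{m!}f$, and $\mu(p)^{m!}\to1$. Replacing $f'$ by $ef'$, we may therefore assume that $f'\in eL$.

\medskip\noindent\textbf{The identity in weight $2$.} By the Jacquet--Langlands correspondence, $L\otimes\Qbar$ is a direct sum of spaces $(\pi^\infty)^{K^pK_p}$, where $\pi$ is either as in Lemma~\ref{lem:wiles} or a character of finite order. On a character, $U$ acts by $p$ times a root of unity, so $e$ acts by $0$. Decomposing further under the diamond operators, we get
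\[
V:=eL\otimes\Qbar=\bigoplus V_{\pi,\theta},
\]
where each $\pi$ is cuspidal and $\Z_p^\times$ acts on $V_{\pi,\theta}\neq0$ by a character $\theta$. For $g\in G_{F_1,\Sigma}$, let $t(g)$ be the endomorphism of $V$ acting on $V_{\pi,\theta}$ by the scalar $\tr r_\pi(g)$.

Each $V_{\pi,\theta}$ contains an eigenvector of $U$, whose eigenvalue is a unit. So $\pi_v$ contains an ordinary vector whose character restricts to $\theta$. By Lemma~\ref{lem:wiles}, $r_\pi|_{G_v}$ has a stable line on which $\sigma$ acts by $\theta(u)$. The commutator $\tau$ acts trivially on the quotient, so $r_\pi(\tau)-1$ has its image in this line. Hence
\[
(r_\pi(\sigma)-\theta(u))(r_\pi(\tau)-1)=0.
\]
Multiplying by $r_\pi(g)$ and taking traces shows that \eqref{eq:idea} holds on $V$ for every $g$.

\medskip\noindent\textbf{Passage to $r$.} Since $t(\Frob_w)=T_w$, the congruence
\[
t(g)f'\equiv\tr r(g)\,f
\]
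holds when $g$ is a Frobenius element. By continuity and Chebotarev's theorem, it holds for all $g$. Now apply \eqref{eq:idea} to $f'$ and use $\langle u\rangle f=\mu(\sigma)f$. We obtain
\[
\tr\bigl[(r(\sigma)-\mu(\sigma))(r(\tau)-1)\,r(g)\bigr]\,f\equiv0 .
\]
As $n$ is arbitrary, this trace vanishes. The matrices $r(g)$ span $M_2(E)$, because $r$ is absolutely irreducible, and the proposition follows.
\end{proof}

\subsection{Classicality}

\begin{theorem}\label{thm:class}
Let $r$ be as in Theorem~\ref{thm:blocks}. Suppose that, for each $v\mid p$, the representation $r_v$ is de Rham with distinct Hodge--Tate numbers, and is either absolutely irreducible or a non-split extension of two characters. Then $r$ is modular.
\end{theorem}

\begin{proof}
Take $\bigotimes\Pi_v\subset\cC[r]$ as in Theorem~\ref{thm:blocks}. By \eqref{eq:classical}, it is enough to find a nonzero locally algebraic vector in each $\Pi_v$, since their tensor product is then one in $\cC[r]$. If $r_v$ is irreducible, use Theorem~\ref{thm:blocks}(1).

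Otherwise, let $\psi_1$ and $\psi_2$ be the subcharacter and the quotient of $r_v$. Their Hodge--Tate numbers satisfy $h_1<h_2$ by Lemma~\ref{lem:nonsplit}(1). In particular $\psi_2\ne\psi_1\varepsilon$, so $I(\psi_2,\psi_1\varepsilon)$ is irreducible. Suppose that it is isomorphic to $\Pi_v$. Tensoring the vector of Lemma~\ref{lem:vector}(1) with any nonzero vectors at the other places, we get an element of $\cC[r]$ which is ordinary at $v$ with character $\psi_2$. Proposition~\ref{prop:LG} then contradicts Lemma~\ref{lem:nonsplit}(2).

By Theorem~\ref{thm:blocks}(2), $\Pi_v$ is therefore a subquotient of $I(\psi_1,\psi_2\varepsilon)$. The exponents of these two characters are $k_1=-h_1$ and $k_2=1-h_2$. Since $k_1\geq k_2$, Lemma~\ref{lem:vector}(2) provides the required vector.
\end{proof}

\subsection{Pro-modularity}
Zhang's theorem \cite[Theorems~1.0.3 and~5.5.1]{Zha25} reads as follows.

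\begin{theorem}[Zhang]\label{thm:zhang}
Let $\Sigma_0$ be a finite set of places of $F$ containing those above $p$. Let $\bar\chi:G_{F,\Sigma_0}\to\F^\times$ be a totally odd character which extends to $G_\Q$ and is non-trivial on $G_v$ for all $v\mid p$, and let $\chi:G_{F,\Sigma_0}\to\cO^\times$ be a de Rham lift. There is a totally real field $F_1\supset F$, abelian of even degree $d$ over $\Q$ and with $p$ totally split, such that the following holds. Let $R$ be the ring of pseudo-deformations of $(1+\bar\chi)|_{G_{F_1}}$ with determinant $\chi$ which are unramified outside the places above $\Sigma_0$. Then every irreducible component of $\operatorname{Spec}R$ of dimension at least $1+2d$ is pro-modular.
\end{theorem}

The conclusion means that the component lies in the spectrum of a big Hecke algebra of $D^\times$. Zhang allows characters of finite order at the tame places, but these disappear on shrinking $K^p$. So a representation whose trace lies on such a component is pro-modular in our sense.

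\subsection{Proof of Theorem~\ref{thm:A}}
After a twist by the Teichm\"uller lift of $\bar\chi_2^{-1}$, we have $\bar\rho^{ss}=1\oplus\bar\chi$. Apply Theorem~\ref{thm:zhang} with $\chi=\det\rho$ and with $\Sigma_0$ containing the ramified places of $\rho$. Put $r=\rho|_{G_{F_1}}$. Since $p$ is totally split in $F_1$, the local representations of $r$ above $p$ are those of $\rho$. They are indecomposable over $\Qbar$, while $r$ is semisimple by Clifford's theorem. Hence $r$ is absolutely irreducible.

The completed local ring of $R$ at the point $\tr r$ is the deformation ring of $r$ with fixed determinant \cite[Corollary~2.2.3]{Pan22}. Its dimension is therefore at least $h^1(\ad^0r)-h^2(\ad^0r)$, where cohomology is taken with ramification restricted to the places above $\Sigma_0$. As $r$ is totally odd and absolutely irreducible, the global Euler characteristic formula gives the value $3d-d=2d$ for this difference. The point $\tr r$ is a prime of dimension one, so it lies on a component of dimension at least $1+2d$.

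Thus $r$ is pro-modular by Theorem~\ref{thm:zhang}, and modular by Theorem~\ref{thm:class}. Finally, $F_1/F$ is a solvable totally real extension and $r$ is irreducible, so modularity descends to $\rho$ \cite[Lemma~2.2.2]{BLGGT14}. \qed

\begin{remark}
If $\rho_v$ is split, then $r(\tau)=1$ for every commutator $\tau\in G_v$, and Proposition~\ref{prop:LG} gives no information. We make no claim about that case.
\end{remark}

%======================================================================
\end{document}
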